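\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Spectral engineering of dressed ions: slow light and cavity line narrowing at the spin-coherence limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The line narrowing that a spectral hole can produce in a cavity is limited by the optical coherence time of the dopant ions. It is shown theoretically that the spin coherence time takes over this role if the hole is burned, and used, while a control field dresses the ions. For a broad optical line, the highest group index allowed by any hole shape and control strength is determined exactly. It depends neither on the optical coherence time nor on the spin inhomogeneous width, and it can be approached with a single-frequency burn laser. For model parameters based on $^{167}$Er:Y$_2$SiO$_5$, a cavity line below 10~Hz is predicted, a narrowing of more than eight orders of magnitude.
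\end{abstract}

\maketitle

Compact cavities with very narrow lines are of interest for laser stabilization, filtering and photon sources \cite{Lukin,Horvath,Prabhu}. Sabooni \textit{et al.} narrowed a cavity line by a factor $3\times10^4$ using the dispersion of a persistent spectral hole in a rare-earth-ion-doped crystal \cite{Sabooni}. The method has since been taken to microrings \cite{Barya}, and its best result known to us is a factor $1.6\times10^5$, with a 3~kHz line and a group index of $5.6\times10^5$ \cite{Gustavsson}. Further progress is restricted by the optical homogeneous linewidth $\Gamma_h$, since an impedance-matched cavity of this type has a linewidth of at least $2\Gamma_h$ \cite{Horvath,Gustavsson}. Coherent population oscillations have given $Q=3\times10^{12}$ in an active resonator \cite{Huet} and a group index of about $10^8$ in a bulk crystal \cite{Baldit}. We show how hole burning can be freed from $\Gamma_h$, and we prove that the new limit is the best possible for a three-level medium. In a worked example the narrowing exceeds $5\times10^8$, the group index $10^9$ and the $Q$ value $2\times10^{13}$. These are predictions of a stated model, and no experiment is reported.

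In this paper the hole is burned in a Raman transition that is held open by a control field. Several ingredients are known. Lahad \textit{et al.} showed that light shifts cap the Raman absorption of an inhomogeneous medium at the one-photon level \cite{Lahad}. We use the fact that this level can be kept while the resonant ions become far more coherent. Electromagnetically induced transparency (EIT) has been analysed for solids with both optical and spin broadening \cite{Kuznetsova}, including optically selected subensembles \cite{Fan}. Saturation holes have been studied in dressed Doppler media \cite{Dong}, and spin lines have been tailored directly in microwave systems \cite{Bensky,Putz}. We have not found persistent burning of the dressed transition proposed for line narrowing, nor the resulting optimum.

Consider ions with ground spin levels $|g\rangle$ and $|s\rangle$, an excited level $|e\rangle$ and a shelving level $|b\rangle$. A weak probe, at angular frequency $\omega$ from a chosen origin, drives $g$--$e$. A constant control field with Rabi frequency $2\Omega$ drives $s$--$e$, and $|s\rangle$ is empty. Each ion has a one-photon detuning $\Delta$ and a two-photon detuning $\delta$, both taken at $\omega=0$. The optical and spin coherences decay at rates $\gamma=\pi\Gamma_h$ and $\gamma_s\le\gamma$. To first order in the probe coupling $\Omega_p$ they obey \cite{Fleischhauer}
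\begin{align*}
(\Delta-\omega-i\gamma)\sigma_{eg}-\Omega\sigma_{sg}&=\Omega_p,\\
(\delta-\omega-i\gamma_s)\sigma_{sg}-\Omega\sigma_{eg}&=0 .
\end{align*}
Hence $\sigma_{eg}=\Omega_p/(\Delta-Z)$, where
\begin{equation}\label{eq:Z}
Z(\omega)=\omega+i\gamma+\frac{\Omega^2}{\delta-\omega-i\gamma_s}.
\end{equation}
We take the optical inhomogeneous line to be flat, with intensity absorption coefficient $\alpha$. The distribution of $\delta$ is arbitrary and independent of $\Delta$, and $\langle\cdot\rangle$ denotes the average over it. Optical pumping leaves a fraction $0\le f(\Delta,\delta)\le1$ of the ions in $|g\rangle$. With host index $n$, the wavenumber is $k=k_0+n\omega/c+K$, where
\begin{equation}\label{eq:K}
K(\omega)=\frac{\alpha}{2\pi}\left\langle\int\frac{f(\Delta,\delta)\,d\Delta}{\Delta-Z(\omega)}\right\rangle .
\end{equation}
A real constant from the far wings is included in $k_0$. The absorption coefficient is $a(\omega)=2\,\im K$, and the group index is $n_g=n+c\,\re K'$.

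A cavity of length $L$, with lossless mirrors of reflectivity $R=e^{-\ell}$, has amplitude transmission $(1-R)e^{ikL}/(1-Re^{2ikL})$. Putting $\xi=\ell/2-ikL$ and $\phi=L\,\re k$, the power transmission is
\begin{equation}\label{eq:T}
T=\frac{\sinh^2(\ell/2)}{|\sinh\xi|^2}
=\frac{\sinh^2(\ell/2)}{\sinh^2[(\ell+aL)/2]+\sin^2\phi}.
\end{equation}
Without ions the full width at half maximum is $\kappa_0=2c\arcsin(s_R)/(nL)$, where $s_R=\sinh(\ell/2)<1$. If $\kappa$ is the full width with ions, the narrowing factor is $N=\kappa_0/\kappa$.

First, we determine how much any profile $f$ can achieve. From Eq.~(\ref{eq:Z}),
\[
\im Z=\im\omega+\gamma+\frac{\Omega^2(\im\omega+\gamma_s)}{|\delta-\omega-i\gamma_s|^2}.
\]
This is positive for $\im\omega>-\gamma_0$, with $\gamma_0=\gamma_s$ in general and $\gamma_0=\gamma$ if $\Omega=0$. In that half plane $K$ is analytic, and $\im[1/(\Delta-Z)]$ is a positive Lorentzian in $\Delta$ of area $\pi$. Therefore
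\begin{equation}\label{eq:strip}
0\le\im K\le\alpha/2 ,
\end{equation}
and the unburned crystal has $a=\alpha$ for every $\Omega$. By Eq.~(\ref{eq:strip}), $E=\exp(2\pi K/\alpha)$ maps the half plane into $\im E\ge0$. The Schwarz--Pick lemma \cite{Ahlfors} states that such a function obeys $|E'|\le\im E/(\im\omega+\gamma_0)$. At real $\omega$ this reads
\begin{equation}\label{eq:bound}
|K'|\le\frac{\alpha}{2\pi\gamma_0}\sin\frac{\pi a}{\alpha}.
\end{equation}
In particular $c|k'|\le n_{\max}=n+\alpha c/(2\pi\gamma_0)$.

The linewidth is then bounded as well. Let $y=\arsinh|\sinh\xi|$. Since $|\cosh\xi|^2\le1+|\sinh\xi|^2$, we have $|dy/d\omega|\le L|k'|\le Ln_{\max}/c$. Between a peak and either half-maximum point, $|\sinh\xi|$ grows from some $s\ge s_R$ to $\sqrt2\,s$. The increment $\arsinh(\sqrt2\,s)-\arsinh s$ increases with $s$, so it is smallest at $s=s_R$. Thus, for any $L$ and $f$,
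\begin{equation}\label{eq:N}
N\le\chi\,\frac{n_{\max}}{n},\qquad
\chi=\frac{\arcsin s_R}{\arsinh(\sqrt2\,s_R)-\ell/2}.
\end{equation}
Here $\chi\approx2.42$ for $R=0.9$, and $\chi\to1+\sqrt2$ as $R\to1$.

Ordinary hole burning obeys Eqs.~(\ref{eq:bound}) and (\ref{eq:N}) with $\gamma_0=\gamma$. Switching on a control field afterwards need not help. Suppose that $f$ depends on $\Delta$ only, and that the spin line is a Lorentzian with centre $\bar\delta$ and half width $w$. For real $\omega$, $1/(\Delta-Z)$ is analytic and bounded in the lower half of the $\delta$ plane, so its average is its value at $\delta=\bar\delta-iw$. This replaces $\gamma_s$ by $\gamma_s+w$, and the bounds hold with $\gamma_0=\min(\gamma,\gamma_s+w)$. In rare-earth crystals $w$ normally exceeds $\gamma$. EIT on an optically selected subensemble is then subject to the same ceiling as ordinary hole burning, at any control power.

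Second, we show that the much higher ceiling set by $\gamma_s$ can be approached. Write $Z(0)=X+iY$, with
\begin{equation}\label{eq:XY}
X=\frac{\Omega^2\delta}{\delta^2+\gamma_s^2},\qquad
Y=\gamma+\frac{\Omega^2\gamma_s}{\delta^2+\gamma_s^2}.
\end{equation}
The ions that absorb at $\omega=0$ have $\Delta\approx X$, so they lie along the hyperbola $\Delta\delta\approx\Omega^2$. Their resonant dressed state has only a weight $p=\delta^2/(\delta^2+\Omega^2)$ in $|e\rangle$. For $|\delta|\gg\gamma_s$ its coherence decays at the rate
\begin{equation}\label{eq:ge}
\gamma_e=\frac{Y}{1+\Omega^2/\delta^2}\simeq p\gamma+(1-p)\gamma_s .
\end{equation}
The oscillator strength is reduced by the factor $p$, but the dressed resonances are packed more densely in frequency by $1/p$. The crystal thus retains its absorption coefficient while its homogeneous half width falls from $\gamma$ to $\gamma_e$. The hole should be cut along the hyperbola.

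Fix $0<\epsilon<1$, and for each $\delta$ remove the ions with $|\Delta-X|<D$, where $D=Y\cot(\pi\epsilon/2)$. Subtracting this interval from the unburned result $K=i\alpha/2$ gives
\begin{align}
a(0)&=\alpha\Big\langle1-\frac2\pi\arctan\frac DY\Big\rangle=\epsilon\alpha,\nonumber\\
K'(0)&=\frac\alpha\pi\Big\langle\frac{DZ'(0)}{D^2+Y^2}\Big\rangle
=\frac{\alpha\sin\pi\epsilon}{2\pi}\Big\langle\frac{Z'(0)}{Y}\Big\rangle .\label{eq:square}
\end{align}
The ratio $Z'(0)/Y$ never exceeds $1/\gamma_s$ in modulus. As $\Omega\to\infty$ it tends to $\gamma_s^{-1}(\delta+i\gamma_s)/(\delta-i\gamma_s)$. The control frequency shifts all $\delta$ by a common amount, and for a large shift the average of this expression tends to $1/\gamma_s$. Both limits may be taken inside the average, by dominated convergence. Together with Eq.~(\ref{eq:bound}) this proves the main result: over all profiles and control settings with residual absorption $a$,
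\begin{equation}\label{eq:main}
\sup\,n_g=n+\frac{\alpha c}{2\pi\gamma_s}\sin\frac{\pi a}{\alpha}.
\end{equation}
The ionic contribution is $\gamma/\gamma_s$ times the best value without dressing, whatever the spin inhomogeneous width.

The hyperbola does not have to be located ion by ion, because a laser at $\omega=0$ addresses it automatically when the control is on. Let a weak burn laser illuminate the crystal uniformly from the side. An ion in $|g\rangle$ absorbs at a rate proportional to $\im[1/(\Delta-Z(0))]$, and a fixed share of these events ends in $|b\rangle$. Shelved ions return to $|g\rangle$ at a slow rate $r$. We write the shelving rate as $rBY/[(\Delta-X)^2+Y^2]$, which defines the burn strength $B$. Balancing the two rates gives
\begin{equation}\label{eq:f}
f=1-\frac{BY}{(\Delta-X)^2+W^2},\qquad W^2=Y^2+BY .
\end{equation}
If excited ions reach the shelf at a rate $\Gamma_b$, the fraction in transit is at most $r/\Gamma_b$, and it is neglected here. The burn laser is then switched off, and the cavity is probed before the hole refills.

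Insert Eq.~(\ref{eq:f}) in Eq.~(\ref{eq:K}). For the second term of $f$, close the contour in the lower half plane, where the only pole is $\Delta=X-iW$. The result is $K=(\alpha/2)\langle i+BY/[W(Z-X+iW)]\rangle$, or
\begin{equation}\label{eq:exact}
K=\frac\alpha2\Big\langle i+\frac{1-\epsilon}{U+i}\Big\rangle,\qquad
U=\frac{Z(\omega)-Z(0)}{W+Y},
\end{equation}
where now $\epsilon=Y/W=(1+B/Y)^{-1/2}$ depends on $\delta$. From Eq.~(\ref{eq:Z}),
\[
Z(\omega)-Z(0)=\omega\Big[1+\frac{\Omega^2}{(\delta-i\gamma_s)(\delta-\omega-i\gamma_s)}\Big].
\]
Up to a relative error $(|\omega|+2\gamma_s)/|\delta|$, which is below $4\times10^{-5}$ in the example that follows, $U$ is therefore real and equal to $\omega/h$, with $h=\gamma_e(1+1/\epsilon)$. Then
\begin{align}
\re K&=\frac\alpha2\Big\langle\frac{(1-\epsilon)U}{1+U^2}\Big\rangle,\label{eq:re}\\
a(\omega)&=\alpha\langle\epsilon\rangle+\alpha\Big\langle\frac{(1-\epsilon)U^2}{1+U^2}\Big\rangle,\label{eq:a}\\
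n_g(0)&=n+\frac{\alpha c}{2}\Big\langle\frac{\epsilon}{\gamma_e}\,\frac{1-\epsilon}{1+\epsilon}\Big\rangle .\label{eq:ng}
\end{align}
All spin classes contribute dispersion of the same sign, centred on the same frequency. For $p\gamma\ll\gamma_s$ and $\epsilon\ll1$, Eq.~(\ref{eq:ng}) tends to $n+c\,a(0)/(2\gamma_s)$, as does Eq.~(\ref{eq:main}). A deep hole burned with one frequency is thus asymptotically optimal.

As an example we use parameters based on $^{167}$Er:Y$_2$SiO$_5$ at 7~T and 1538~nm. Ran\v{c}i\'c \textit{et al.} measured a peak absorption of 70~dB/cm (16~cm$^{-1}$), optical and spin inhomogeneous widths of 150~MHz and 130~kHz, a spin echo time of 1.3~s and a hole lifetime of about 70~s \cite{Rancic}. We assume $\alpha=10$~cm$^{-1}$ and $\gamma=10^3$~s$^{-1}$, the latter in line with the millisecond optical coherence of erbium in this host \cite{Bottger}. We also assume $\gamma_s=2$~s$^{-1}$. This includes 1~s$^{-1}$ from an auxiliary pump that empties $|s\rangle$ into $|b\rangle$ at $\Gamma_b=2$~s$^{-1}$. The spin line may have any shape within $150\le\delta/2\pi\le350$~kHz. The design values are $\Omega/2\pi=5$~MHz, $B=2\times10^5$~s$^{-1}$, $L=0.5$~mm, $R=0.9$ and $n=1.8$, with the cavity resonant at $\omega=0$. The non-dispersive linewidth is $\kappa_0=3.5\times10^{10}$~s$^{-1}$, or 5.6~GHz.

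With increasing $\delta$, $\gamma_e$ rises and $Y$ falls, so $\epsilon$ falls and $h$ rises. Evaluating them at the ends of the interval gives
\[
0.083<\epsilon<0.126,\qquad 25.9~\mathrm{s^{-1}}<h<89~\mathrm{s^{-1}} .
\]
Equation~(\ref{eq:ng}) gives $n_g>(\alpha c/2)(0.874/89~\mathrm{s^{-1}})>1.4\times10^9$. With $s_0=\sinh[(\ell+a(0)L)/2]<0.0843$ and $s_R=0.0527$, Eq.~(\ref{eq:T}) gives $T(0)>0.39$.

At $\omega=\pm30$~s$^{-1}$ every class has $0.337<|U|<1.16$, so $|U|/(1+U^2)>0.302$ and $U^2/(1+U^2)>0.101$. Since $\alpha L=0.5$, Eq.~(\ref{eq:re}) gives $0.0659<|\phi|<0.13$ modulo $\pi$, and hence $|\sin\phi|>0.0658$. Equation~(\ref{eq:a}) gives $d=[a(\omega)-a(0)]L/2>0.022$. Using $\sinh(x+d)\ge\sinh x+d$ for $x,d\ge0$ in Eq.~(\ref{eq:T}), we obtain
\begin{equation}\label{eq:half}
\frac{T(0)}{T(\omega)}\ge\Big(1+\frac d{s_0}\Big)^2+\frac{\sin^2\phi}{s_0^2}>2.1 .
\end{equation}
Both half-maximum points therefore lie within $\pm30$~s$^{-1}$, and
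\begin{equation}\label{eq:result}
\kappa/2\pi<9.6~\mathrm{Hz},\quad N>5.8\times10^8,\quad Q>2\times10^{13}.
\end{equation}
The line is more than 30 times narrower than $\Gamma_h=318$~Hz, and the crystal has the group delay of more than 700~km of vacuum. For comparison, set $\gamma_0=\gamma$ in Eqs.~(\ref{eq:bound}) and (\ref{eq:N}) and allow the full 16~cm$^{-1}$. No undressed profile can then exceed $n_g=8\times10^7$ or, with these mirrors and any length, $N=1.1\times10^8$.

The scaling of $N$ is also optimal. In the limit $\gamma_e\to\gamma_s$, with $\epsilon=0.1$, $\alpha L=0.5$ and $R=0.9$, Eq.~(\ref{eq:half}) holds at $|U|=0.34$. This gives $N>0.028\,\alpha c/(n\gamma_s)$, within a factor 14 of Eq.~(\ref{eq:N}).

Some properties of the dressed hole are favourable in practice. Equation~(\ref{eq:Z}) involves only the local control intensity, so no phase matching is needed. Where that intensity varies, the burn laser selects the local hyperbola and the hole still forms at $\omega=0$. Incomplete burning is also tolerated. Replacing $f$ by $\eta+(1-\eta)f$ changes $K$ to $i\eta\alpha/2+(1-\eta)K$. For $\eta=0.03$, which is four times $r/\Gamma_b$ at the measured hole lifetime, the bounds on $s_0$, $d$ and $|\sin\phi|$ become 0.0909, 0.0214 and 0.0639. The ratio in Eq.~(\ref{eq:half}) still exceeds 2, so Eq.~(\ref{eq:result}) stands, with $T(0)>0.33$.

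Other aspects are demanding, and for these we give estimates only. A real optical line weights each spin class by the absorption at $\Delta=X$, which spans 71--167~MHz in the example. This is why $\alpha$ was taken well below its peak value. To keep all classes inside the line, $p$ cannot be much smaller than the ratio of the spin and optical inhomogeneous widths, here about $10^{-3}$. Scaling the pulse data of Ref.~\cite{Rancic} gives a control intensity of order $10^5$~W/cm$^2$, or 0.1~W in a 100~$\mu$m$^2$ waveguide. A fractional intensity change $x$ moves the hole by about $-x\delta$, so $|x|$ must stay well below $10^{-5}$. The probe must be too weak to alter $f$. Heating is left out of the model, as is the coupling of the control to $g$--$e$, which is detuned by about 1~GHz.

The main uncertainty is spectral diffusion. Lorentzian shifts of $\Delta$ and $\delta$ acquired after burning add their half widths to $\gamma$ and $\gamma_s$, by the residue argument used above. Optical diffusion is therefore suppressed by the factor $p$, whereas spin diffusion enters in full. An echo measurement does not determine slow spin diffusion over the burn and readout time. The value $\gamma_s=2$~s$^{-1}$ is thus an assumption to be tested, and the attainable group index scales as $1/\gamma_e$ if it proves optimistic.

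We now turn to possible applications. By Eq.~(\ref{eq:Z}), the hole follows the control frequency with slope $1-p$. The cavity is therefore not an absolute reference like that of Ref.~\cite{Gustavsson}, but a passive filter at a fixed offset from a laser. This may be useful for isolating weak sidebands, or for photon sources based on slow-light cavities \cite{Prabhu}. The hole also offers a direct measurement of slow spin diffusion, since its dispersion at a given residual absorption yields $\gamma_e$ through Eq.~(\ref{eq:ng}).

In conclusion, burning a spectral hole in dressed ions combines the full absorption of the optical line with the coherence of the spin transition. For a broad optical line the best attainable group index is given exactly by Eq.~(\ref{eq:main}). It exceeds the limit of ordinary hole burning by the ratio of the spin and optical coherence times. With the assumed erbium parameters, a sub-millimetre cavity is predicted to show more than eight orders of magnitude of line narrowing, compared with the five reached so far by hole burning.

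\end{document}
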